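# ANALYTICITY ON CONTINUA OF CIRCLES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Globevnik proved that a continuous function on the punctured plane is entire if it extends holomorphically from all circles surrounding the origin and from an open family of other circles. We show that the open family can be replaced by any compact connected family, however small or irregular, with exactly two kinds of exceptions: certain families of circles of Apollonius and certain families of circles through one point. We also show that the second family can have Hausdorff dimension zero.

## 1. Introduction and the main result

Let $\Delta(a,\rho)$ be the open disc with center $a$ and radius $\rho$. Put $\Delta=\Delta(0,1)$, $\mathbb C^*=\mathbb C\setminus\{0\}$ and $\widehat{\mathbb C}=\mathbb C\cup\{\infty\}$. The open disc bounded by a circle $\Gamma$ is denoted by $D_\Gamma$. A function $f$ *extends holomorphically from* $\Gamma$ if it agrees on $\Gamma$ with a function $f_\Gamma$ continuous on $\overline{D_\Gamma}$ and holomorphic on $D_\Gamma$. A family of circles is a *test family* if the only continuous functions on $\mathbb C$ that extend holomorphically from all its members are the entire functions.

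We identify $b\Delta(a,\rho)$ with the point $c=(\operatorname{Re}a,\operatorname{Im}a,\rho)\in\mathbb R^3$. A *continuum* is a nonempty compact connected set. Let $\mathcal S$ be the family of circles that surround the origin ($|a|<\rho$), and let $\mathcal N$ be the family of circles with $|a|>\rho$.

The function $z^2/\bar z$ shows that $\mathcal S$ is not a test family. Globevnik [G3, Theorem 1.1] proved that a continuous function on $\mathbb C^*$ is entire if it extends holomorphically from the circles of $\mathcal S$ and of a nonempty open subset of $\mathcal N$. He also showed that finitely many circles of $\mathcal N$ are never enough. In this paper we determine exactly which continua in $\mathcal N$ are enough.

Call the following subfamilies of $\mathcal N$ *exceptional*:

- For $q\ne q^*$ with $|q^*|\le|q|$, the family $\mathcal A(q,q^*)$ of the circles of Apollonius $|z-q|=k|z-q^*|$, $0<k<1$.
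- For $q\ne0$, the family $\mathcal B(q)$ of the circles in $\mathcal N$ whose intersection with the segment $[0,q]$ is $\{q\}$.

**Theorem 1.1.** *Let $\mathcal E\subset\mathcal N$ be a continuum. The following are equivalent:*

*(i) every continuous function on $\mathbb C^*$ that extends holomorphically from each circle in $\mathcal S\cup\mathcal E$ is the restriction of an entire function;*

*(ii) $\mathcal S\cup\mathcal E$ is a test family;*

*(iii) $\mathcal E$ is not contained in an exceptional family.*

For instance, the circles $b\Delta(a,\rho)$, $\rho_1\le\rho\le\rho_2$, satisfy (iii) whenever $0<\rho_1<\rho_2<|a|$. So the theorem contains that of [G3], with one real parameter in place of three. No regularity is required of $\mathcal E$, and it need not contain an arc.

After proving Theorem 1.1 we give two complements. In Section 8 we find all functions that extend from $\mathcal S$ and from an arc of $\mathcal A(q,q^*)$ when $|q^*|<|q|$. In Section 9 we show that on most real analytic arcs in $\mathcal N$ a subset of positive capacity is enough.

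The later work on circles known to us concerns chains. Tumanov [Tu] treats continuous functions and piecewise $C^3$ chains, without nested circles, that join two circles exterior to each other. Agranovsky [A] treats general families of curves in the real analytic category. Globevnik [G4, G5] treats two pencils of circles in a disc, joined at the boundary of the disc. These theorems use only one-parameter families, so they are not contained in ours. They do not apply to our situation, where $\mathcal E$ is arbitrarily small and is not joined to $\mathcal S$.

As in [AG, G2, G3] we complexify the circles, and as in [G3, Tu] we finish with Liouville's theorem. In between, the edge of the wedge argument of [G3] needs an open family, and we replace it by an extension lemma along holomorphic graphs. For horizontal graphs this lemma is a case of Terada's theorem on separate analyticity [Te]. Graphs that meet one another occur in Ivashkovich's nonlinear Levi theorem [I], where their common points also obstruct the extension. That theorem needs a function meromorphic near the whole boundaries of the graphs, which we do not have. Instead we integrate in the fibres, as Tumanov does following H. Lewy, and we use a version of Yomdin's quantitative Sard theorem [Y] to dispense with rectifiability.

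## 2. The functions $\zeta_\Gamma$ and $z_\Gamma$

Let $\Gamma=b\Delta(a,\rho)\in\mathcal S\cup\mathcal N$ and put $p=|a|^2-\rho^2$. On $\Gamma$ we have $\bar z=\bar a+\rho^2/(z-a)$, so $\bar z/z$ agrees there with the rational function of degree two
$$\zeta_\Gamma(z)=\frac{\bar az-p}{z(z-a)}.$$
Expanding both sides gives the following identity, which is formula (4.1) of [G3]:
$$|z(z-a)|^2\big(|\zeta_\Gamma(z)|^2-1\big)=(|z|^2-p)(\rho^2-|z-a|^2).\tag{2.1}$$
The equation $\zeta_\Gamma(z)=\zeta$ reads
$$\zeta z^2-(a\zeta+\bar a)z+p=0.\tag{2.2}$$

Now let $\Gamma\in\mathcal N$. Then $J_\Gamma=\zeta_\Gamma(\Gamma)$ is a proper closed arc of $b\Delta$. Its endpoints $e_1,e_2$ correspond to the two lines through $0$ tangent to $\Gamma$. For $\zeta\in J_\Gamma$ the roots of (2.2) are the points where the line $\bar z=\zeta z$ meets $\Gamma$, and the product of their moduli is $p$. Hence $\zeta_\Gamma^{-1}(J_\Gamma)=\Gamma$. Since the degree is two, $\zeta_\Gamma$ maps $D_\Gamma$ conformally onto $\widehat{\mathbb C}\setminus J_\Gamma$. Denote the inverse by
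$$y_\Gamma:\widehat{\mathbb C}\setminus J_\Gamma\to D_\Gamma .$$

The discriminant of (2.2) is $a^2(\zeta-e_1)(\zeta-e_2)=\bar a^2(1-\zeta/e_1)(1-\zeta/e_2)$. On the simply connected domain $X_\Gamma=\mathbb C\setminus\{te_j:t\ge1,\ j=1,2\}$ define, with principal square roots,
$$z_\Gamma(\zeta)=\frac{2p}{a\zeta+\bar a+\bar a\sqrt{1-\zeta/e_1}\sqrt{1-\zeta/e_2}}.$$
The denominator does not vanish: it equals $2\bar a$ at $0$, and its product with the expression with the opposite sign of the root is $4p\zeta$. Thus $z_\Gamma$ is a holomorphic, nowhere vanishing root of (2.2). The same formula defines a continuous function of $(\Gamma,\zeta)\in\mathcal N\times\overline\Delta$.

Since $z_\Gamma(0)=p/\bar a\in D_\Gamma$, we have $z_\Gamma=y_\Gamma$ on $\overline\Delta\setminus J_\Gamma$. By (2.1), $|z_\Gamma|^2\le p$ on $\overline\Delta$. So for $\zeta\in J_\Gamma$, the point $z_\Gamma(\zeta)$ is the root nearer to the origin.

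The coefficients of (2.2) are polynomials in $(c,\zeta)$. A continuous simple root is therefore real analytic, and near each compact subset of its domain it extends holomorphically to complex values of $c$. We use this for both $z_\Gamma$ and $y_\Gamma$.

**Proposition 2.1.** *(a) If $\Gamma_0,\Gamma_1\in\mathcal N$ are distinct, then $z_{\Gamma_0}(\zeta)=z_{\Gamma_1}(\zeta)$ for at most two values of $\zeta$.*

*(b) Let $q\ne0$, $|\omega|\le1$ and $q^*=\overline{\omega q}$. The family $\{\Gamma\in\mathcal N:z_\Gamma(\omega)=q\}$ equals $\mathcal A(q,q^*)$ if $q^*\neq q$, and $\mathcal B(q)$ if $q^*=q$.*

**Proof.** (a) The common value $z$ solves the nontrivial equation
$$(\bar a_0z-p_0)(z-a_1)=(\bar a_1z-p_1)(z-a_0)\tag{2.3}$$
of degree at most two, and $\zeta=\zeta_{\Gamma_0}(z)$.

(b) The condition $\zeta_\Gamma(q)=\omega$ says that $(q-a)(\overline{q^*}-\bar a)=\rho^2$, that is, $q$ and $q^*$ are symmetric with respect to $\Gamma$. If $q^*\neq q$, then $q\notin\Gamma$, and $q$ is the root $z_\Gamma(\omega)$ exactly when $q\in D_\Gamma$. If $q^*=q$, then $q\in\Gamma$, and $q=z_\Gamma(\omega)$ exactly when $q$ is the nearer root. ∎

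## 3. Functions that extend holomorphically from the circles in $\mathcal S$

Throughout this section $f$ is continuous on $\mathbb C^*$ and extends holomorphically from each circle in $\mathcal S$. The first proposition is essentially contained in [G1, G2, G3]. We prove it in the form we need.

**Proposition 3.1.** *There is a holomorphic function $F$ on $\{(z,v)\in\mathbb C^2:|zv|<1\}$ such that*
$$G(z,\zeta)=F\big(z,1/(\zeta z)\big)\qquad(z\in\mathbb C^*,\ 1<|\zeta|\le\infty)$$
*has the following property. If $z\to z_0\ne0$ and $\zeta\to\bar z_0/z_0$ in such a way that $|\bar z-\zeta z|/(|\zeta|-1)$ stays bounded, then $G(z,\zeta)\to f(z_0)$.*

**Proof.** Let $f_m(z)=\frac1{2\pi}\int_0^{2\pi} f(e^{i\varphi}z)e^{-im\varphi}d\varphi$. On a fixed annulus centered at $0$, let $u$ be the convolution of $f_m$ with a smooth radial function of small support. Each $\partial^ju/\partial z^j$ is a superposition of small translates of rotations of $f$, so it extends holomorphically from the circles centered at $0$. On each such circle it is a multiple of $z^{m-j}$, so it vanishes if $j>m$.

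Thus $u=0$ if $m<0$. If $m\ge0$, write $\bar z^mu=\chi(|z|^2)$. Then $\chi^{(m+1)}=0$, so $u$ lies in the span of $z^j\bar z^{j-m}$, $0\le j\le m$. In the limit the same holds for $f_m$. By Fejér's theorem there are polynomials $P_n$ such that $P_n(z,1/\bar z)\to f(z)$ locally uniformly on $\mathbb C^*$.

For $K\ge1$ let
$$W_K=\{(z,w):1/K\le|w|\le K,\ |z-\bar w|\le K(|w|-|z|)\}.$$
If $(z,w)\in W_K$ and $w\ne\bar z$, put
$$t=\frac{1+|z|^2}{|w|^2-|z|^2},\qquad a=z+t(z-\bar w),\qquad\rho^2=t(t+1)|z-\bar w|^2.$$
Then $|z-a|<\rho$, $w=\bar a+\rho^2/(z-a)$, $\rho^2-|a|^2=1$, and $|a|\le K+K^2(1+K^2)$. So $b\Delta(a,\rho)$ belongs to $\mathcal S$ and lies in a compact subset of $\mathbb C^*$ depending only on $K$. The function $1/\bar z$ extends holomorphically from this circle, and its extension takes the value $1/w$ at $z$.

By the maximum principle, $P_n(z,1/w)$ converges uniformly on $W_K$. The limit is continuous on $W_K$ and equals $f(z)$ where $w=\bar z$. Every compact subset of $\{|z|<|w|\}$ lies in some $W_K$. Hence $P_n(z,v)$ converges locally uniformly on $\{|zv|<1,\ v\ne0\}$, and by the maximum principle also near $v=0$. The limit $F$ has the required properties. ∎

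**Remark.** The proof uses only circles close to those centered at $0$. So in all our theorems $\mathcal S$ may be replaced by any neighbourhood in $\mathcal S$ of $\{b\Delta(0,\rho):\rho>0\}$.

**Proposition 3.2.** *For each $\Gamma\in\mathcal N$ from which $f$ extends holomorphically,*
$$G(y_\Gamma(\zeta),\zeta)=f_\Gamma(y_\Gamma(\zeta))\qquad(|\zeta|>1),\tag{3.1}$$
*and the function*
$$h_\Gamma(\zeta)=\begin{cases}f_\Gamma(z_\Gamma(\zeta)),&|\zeta|\le1,\\ G(z_\Gamma(\zeta),\zeta),&|\zeta|>1,\end{cases}$$
*is holomorphic on $X_\Gamma$. Moreover, $h_\Gamma(\zeta)$ is locally bounded as a function of $(\Gamma,\zeta)$.*

**Proof.** Near an interior point of $J_\Gamma$ both roots of (2.2) are holomorphic in $\zeta$. Let $z(\zeta)$ be either of them. The smooth function $\overline{z(\zeta)}-\zeta z(\zeta)$ vanishes for $|\zeta|=1$. It is therefore $O(|\zeta|-1)$, locally uniformly in $\Gamma$. By Proposition 3.1, $G(z(\zeta),\zeta)$ has continuous boundary values $f(z(\zeta))$ on the interior of $J_\Gamma$, and it is bounded near each interior point, locally uniformly in $\Gamma$.

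Apply this to the root that equals $y_\Gamma$ for $|\zeta|>1$. The two sides of (3.1) have the same boundary values on an arc, so they coincide.

Now apply it to $z_\Gamma$. We find that $h_\Gamma$ is continuous, hence holomorphic, across the interior of $J_\Gamma$. Near $b\Delta\setminus J_\Gamma$ we have $z_\Gamma=y_\Gamma$, so $h_\Gamma=f_\Gamma\circ y_\Gamma$ there by (3.1). Local boundedness follows from the first paragraph, the bound $|f_\Gamma|\le\max_\Gamma|f|$, and the continuity of $G$. ∎

## 4. Extension along a continuum of graphs

In this section $E\subset\mathbb R^3$ is a continuum, $O$ is an open neighbourhood of $E$ in $\mathbb C^3$, and $\partial_j=\partial/\partial c_j$. Estimates like the following one are due to Yomdin [Y]. For holomorphic functions there is a short direct proof.

**Lemma 4.1.** *There is a constant $K=K(E,O)$ with the following property. If $d\ge1$ is an integer, $\Phi$ is holomorphic on $O$, $|\Phi|\le2^d$ on $O$, and $|\partial_j\Phi|\le1$ on $E$ for $j=1,2,3$, then $\operatorname{diam}\Phi(E)\le Kd^3$.*

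**Proof.** Cover $E$ by $N$ polydiscs of radius $\delta\le1$ such that the concentric closed polydiscs of radius $3\delta$ lie in $O$. Fix one of them and rescale it to $\Delta^3$, with coordinates $x$. The bound on $\partial_j\Phi$ on $E$ persists, and $|\partial_j\Phi|\le2^d$ on the closure of $Q=\Delta(0,2)^3$. Put $n=d+2$ and
$$\Psi(x)=\Phi(x)+\frac{x_1^{n+1}+x_2^{n+1}+x_3^{n+1}}{n+1}.$$
If $x\in\overline Q$ and $|x_j|=2$, then $|x_j^n|-|\partial_j\Phi(x)|\ge6$. By Rouché's theorem for holomorphic maps, $\Psi$ has at most $n^3$ critical points in $Q$.

Let $x^*\in E\cap\Delta^3$ and $\ell=\nabla\Psi(x^*)$, so that $|\ell_j|\le2$. Consider the analytic set
$$Y=\{(x,t)\in Q\times\Delta(0,2):\nabla\Psi(x)=t\ell\}.$$
It has dimension at least one at each point. Its projection to $\Delta(0,2)$ is proper, because $|t\ell_j|<6$. So $Y$ is a finite branched covering of $\Delta(0,2)$.

Lift $[0,1]$ to a continuous path $(x(t),t)$ in $Y$ with $x(1)=x^*$, smooth except at finitely many points. The derivative of $\Psi(x(t))-t\,\ell\cdot x(t)$ is $-\ell\cdot x(t)$, which has modulus at most $12$. Since $|\ell\cdot x^*|\le6$ and $|\Phi(x^*)-\Psi(x^*)|\le1$, the point $\Phi(x^*)$ is within $19$ of the critical value $\Psi(x(0))$.

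Thus $\Phi(E)$ is covered by $Nn^3$ closed discs of radius $19$. Being connected, it has diameter at most $38Nn^3$. ∎

**Lemma 4.2.** *Let $0<r<1$ and $k\ge0$. Let $\Phi$ be holomorphic on $O\times\Delta(0,r)$, with $|\Phi|\le M$. Suppose that for $c\in E$ each $\partial_j\Phi(c,\cdot)$ extends holomorphically to $\Delta$, with $|\partial_j\Phi(c,\tau)|\le M(1-|\tau|)^{-k}$. Then for $c_0,c_1\in E$ the function $\Phi(c_1,\cdot)-\Phi(c_0,\cdot)$ extends holomorphically to $\Delta$ and is bounded by $KM(1-|\tau|)^{-k-4}$, where $K$ depends only on $E,O,r,k$.*

**Proof.** Write $\Phi=\sum\Phi_m(c)\tau^m$. Cauchy's inequalities give $|\Phi_m|\le Mr^{-m}$ on $O$. On the circle $|\tau|=m/(m+1)$ they give $|\partial_j\Phi_m|\le eM(m+1)^k$ on $E$. Apply Lemma 4.1 to $\Phi_m/(eM(m+1)^k)$ with $d=\lceil(m+1)\log_2(1/r)\rceil$. We get $|\Phi_m(c_1)-\Phi_m(c_0)|\le K'M(m+1)^{k+3}$, and the lemma follows by summation. ∎

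**Lemma 4.3.** *Let $U\subset\mathbb C$ be a bounded simply connected domain and $U_0\subset U$ a nonempty open set. Let $s$ be bounded and holomorphic on $O\times U$, and let $g$ be holomorphic on $\mathbb C\times U_0$. Suppose that there are uniformly bounded holomorphic functions $h_c$, $c\in E$, on $U$ such that*
$$g(s(c,\tau),\tau)=h_c(\tau)\qquad(c\in E,\ \tau\in U_0).$$
*Let $c_0,c_1\in E$ and suppose that $Z=\{\tau\in U:s(c_0,\tau)=s(c_1,\tau)\}$ is not all of $U$. Then there is a holomorphic function on $\mathbb C\times(U\setminus Z)$ that equals $g$ on $\mathbb C\times(U_0\setminus Z)$.*

**Proof.** We may assume that $U=\Delta$ and $\overline{\Delta(0,r)}\subset U_0$. Write $s_j=s(c_j,\tau)$. Let $L_n$ be the Legendre polynomials and put
$$\psi_n(\sigma,\tau)=(s_1-s_0)^nL_n\Big(\frac{2\sigma-s_0-s_1}{s_1-s_0}\Big).$$
This is a polynomial in $\sigma,s_0,s_1$. Laplace's formula gives $|L_n(x)|\le(2|x|+1)^n$. So for each $R$ there is an $A$ such that $|\psi_n|\le A^n$ when $|\sigma|\le R$ and $\tau\in\Delta$.

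Apply Lemma 4.2, with $k=0$, to
$$\Phi(c,\tau)=\int_0^{s(c,\tau)}g(\sigma,\tau)\psi_n(\sigma,\tau)\,d\sigma .$$
This is allowed because $\partial_j\Phi=h_c(\tau)\,\psi_n(s(c,\tau),\tau)\,\partial_js(c,\tau)$ for $c\in E$. It follows that
$$I_n(\tau)=\int_{s_0}^{s_1}g(\sigma,\tau)\psi_n(\sigma,\tau)\,d\sigma$$
extends holomorphically from $\Delta(0,r)$ to $\Delta$, and $|I_n(\tau)|\le KA^n(1-|\tau|)^{-4}$ with $K,A$ independent of $n$.

By orthogonality, $I_n$ does not change if we subtract from $g(\cdot,\tau)$ its Taylor polynomial of degree $n-1$. Since $g$ is entire in $\sigma$, this shows that $|I_n|^{1/n}\to0$ uniformly for $|\tau|\le r$. By the three circles theorem, $|I_n|^{1/n}\to0$ locally uniformly on $\Delta$. Hence
$$\tilde g(\sigma,\tau)=\sum_{n=0}^\infty\frac{(2n+1)I_n(\tau)\psi_n(\sigma,\tau)}{(s_1-s_0)^{2n+1}}$$
converges locally uniformly on $\mathbb C\times(\Delta\setminus Z)$.

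For $\tau\in\Delta(0,r)\setminus Z$ this is the Legendre series of $g(\cdot,\tau)$ on the segment $[s_0,s_1]$, so $\tilde g=g$ there. By the identity theorem, $\tilde g(s(c,\tau),\tau)=h_c(\tau)$ on $\Delta\setminus Z$ for all $c\in E$. For every $\tau\in U_0\setminus Z$, the entire functions $\tilde g(\cdot,\tau)$ and $g(\cdot,\tau)$ therefore agree on $s(E,\tau)$. This is a continuum with more than one point, so they are equal. ∎

Call a function on a bounded domain *tempered* if it is bounded by a constant times a negative power of the distance to the boundary. We need a standard form of the maximum principle.

**Lemma 4.4.** *Let $h$ be holomorphic and tempered on $\Delta$, and continuous on $\overline\Delta\setminus\{1\}$. If $|h|\le M$ on $b\Delta\setminus\{1\}$, then $|h|\le M$ on $\Delta$.*

**Proof.** The function $h$ has a boundary distribution, which differs from a bounded function by a distribution supported at $1$. For large $N$ the boundary distribution of $(1-\tau)^Nh$ is therefore a bounded function, so $(1-\tau)^Nh$ is bounded on $\Delta$. Now apply the Phragmén–Lindelöf theorem. ∎

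## 5. Outline of the proof of Theorem 1.1

The function $G$ is holomorphic for $z\in\mathbb C^*$ and $|\zeta|>1$. We want to continue it to every $\zeta\in\widehat{\mathbb C}$, because it is then independent of $\zeta$.

By Proposition 3.2, $G$ continues along the graph of $z_\Gamma$ for each $\Gamma\in\mathcal E$. Lemma 4.3 turns this into a continuation to all but finitely many values of $\zeta$. We then remove each remaining value $\omega$ for which the points $z_\Gamma(\omega)$ do not all coincide.

If $\omega\notin J_\Gamma$ for some $\Gamma$, Lemma 4.3 applies again. Otherwise all circles of $\mathcal E$ meet the line $\bar z=\omega z$, and the graphs of the circles tangent to this line branch at $\omega$. In this case we use the boundedness of $f$ near the line, together with Gaussian kernels as in the approximation theorem of Baouendi and Treves [BT].

By Proposition 2.1, a value $\omega$ survives only if $\mathcal E$ lies in an exceptional family. The examples in Section 7 show that the singularity can then really occur.

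## 6. Proof of Theorem 1.1

We use the following consequence of the boundary bumping theorem [N, Chapter V].

(B) *Let $u$ be a nonconstant continuous map from a continuum $E$ to a Euclidean space, let $c_0\in E$ and let $\varepsilon>0$. There is a continuum $E'\subset E$ containing $c_0$ on which $u$ is nonconstant and $|u-u(c_0)|\le\varepsilon$.*

Indeed, for small $\varepsilon$ the set $\{|u-u(c_0)|\le\varepsilon\}$ is a proper closed subset of $E$. Its component through $c_0$ meets its boundary, where $|u-u(c_0)|=\varepsilon$.

**Theorem 6.1.** *Let $\mathcal E\subset\mathcal N$ be a continuum with more than one element. Let $f$ be continuous on $\mathbb C^*$ and extend holomorphically from each circle in $\mathcal S\cup\mathcal E$. Let $S$ be the set of $\omega\in\overline\Delta$ for which $\Gamma\mapsto z_\Gamma(\omega)$ is constant on $\mathcal E$. Then $S$ has at most two points, and $G$ extends holomorphically to $\mathbb C^*\times(\widehat{\mathbb C}\setminus S)$.*

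**Proof.** The first assertion follows from Proposition 2.1(a).

*Step 1: $G$ extends to $\mathbb C^*\times(\widehat{\mathbb C}\setminus S')$ for a finite set $S'\subset\overline\Delta$.*

Fix $\Gamma_0\in\mathcal E$. Exhaust $X_{\Gamma_0}$ by an increasing sequence of relatively compact simply connected domains $V_n$ meeting $\{|\zeta|>1\}$. For given $n$, the function $s(c,\zeta)=\log z_\Gamma(\zeta)$ has a bounded holomorphic branch on $O\times V_n$, where $O$ is a small complex ball about $\Gamma_0$. By (B), $O$ contains a continuum $\mathcal E'\subset\mathcal E$ with more than one element.

By Proposition 3.2, Lemma 4.3 applies with $U=V_n$, $U_0=V_n\cap\{|\zeta|>1\}$ and $g(\sigma,\zeta)=G(e^\sigma,\zeta)$. The extension has period $2\pi i$ in $\sigma$, by the identity theorem. So $G$ extends over $\{|\zeta|>1\}\cup(V_n\setminus Z_n)$, where $Z_n$ has at most two points by Proposition 2.1(a).

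These extensions are compatible, again by the identity theorem. Together they miss at most two points of $X_{\Gamma_0}$, since any three points lie in one $V_n$. Adding the endpoints of $J_{\Gamma_0}$, we obtain $S'$.

Propositions 3.1 and 3.2 and the identity theorem now give, for all $\Gamma\in\mathcal E$,
$$G(z,\bar z/z)=f(z)\qquad(\bar z/z\notin S'),\tag{6.1}$$
$$G(y_\Gamma(\zeta),\zeta)=f_\Gamma(y_\Gamma(\zeta))\qquad(\zeta\notin J_\Gamma\cup S').\tag{6.2}$$
The functions $f_\Gamma$, $\Gamma\in\mathcal E$, are uniformly bounded, because $\mathcal E$ is compact.

Fix $\omega\in S'\setminus S$. The continuous function $q(\Gamma)=z_\Gamma(\omega)$ is nonconstant on $\mathcal E$. We must extend $G$ across $\zeta=\omega$.

*Step 2: the case where $\omega\notin J_{\Gamma_0}$ for some $\Gamma_0\in\mathcal E$.*

We have $\omega\in J_\Gamma$ if and only if $\overline{q(\Gamma)}=\omega q(\Gamma)$. Choose a closed disc about $q(\Gamma_0)$ on which $\bar z\ne\omega z$. By (B) there is a continuum $\mathcal E'\subset\mathcal E$ on which $q$ is nonconstant and takes values in this disc.

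Then $\omega\notin J_\Gamma$ for $\Gamma\in\mathcal E'$. Since the disc omits $0$, the function $s(c,\zeta)=\log y_\Gamma(\zeta)$ has a holomorphic branch near $\mathcal E'\times\{\omega\}$. Choose two circles of $\mathcal E'$ with different values of $q$. By (6.2), Lemma 4.3 applies to $G(e^\sigma,\zeta)$, with $U$ a small disc about $\omega$, $U_0=U\setminus\{\omega\}$ and $Z=\emptyset$. This gives the extension.

*Step 3: the case where $\omega\in J_\Gamma$ for all $\Gamma\in\mathcal E$.*

The points $q(\Gamma)\neq 0$ lie on one line through the origin, and hence, by connectedness, on one ray. After a rotation we may assume that $\omega=1$ and $q>0$ on $\mathcal E$. We choose a continuum $\mathcal E'\subset\mathcal E$, circles $\Gamma_0,\Gamma_1\in\mathcal E'$ with $q(\Gamma_0)<q(\Gamma_1)$, and a sector $U$ of small radius $r$, as follows.

(a) Suppose that $\mathcal E$ contains two circles that are not tangent to $\mathbb R$ and have different values of $q$. Take them as $\Gamma_0,\Gamma_1$. Let $\mathcal E'=\mathcal E$ and $U=\{\theta:|\theta|<r,\ \operatorname{Im}\theta<0\}$.

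(b) Otherwise $q$ takes at most one value on the circles not tangent to $\mathbb R$. By (B) there is a continuum $\mathcal E'$ on which $q$ is nonconstant and omits that value. Choose $\Gamma_0,\Gamma_1$ in it. All circles of $\mathcal E'$ are tangent to $\mathbb R$, and by connectedness they lie on the same side of $\mathbb R$. Let $U=\Delta(0,r)\setminus[0,r)$ if they lie above, and $U=\Delta(0,r)\setminus(-r,0]$ if they lie below.

We count the two sides of a slit as different parts of $bU$. In both cases, for small $r$:

1. $e^{-2i\theta}\notin J_\Gamma$ for $\theta\in U$ and $\Gamma\in\mathcal E'$.
2. $e^{-2i\theta}\in J_{\Gamma_0}\cap J_{\Gamma_1}$ for $\theta$ on the two radii bounding $U$.
3. $y_\Gamma(e^{-2i\theta})\to q(\Gamma)$ as $\theta\to0$ in $U$, uniformly for $\Gamma\in\mathcal E'$.

The third property holds in case (a) because $y_\Gamma=z_\Gamma$ on $\Delta$. It holds in case (b) because $q(\Gamma)$ is a double root of (2.2) for $\zeta=1$.

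Put
$$g(\sigma,\theta)=G(e^{\sigma+i\theta},e^{-2i\theta}),\qquad s(c,\theta)=\log\big(e^{-i\theta}y_\Gamma(e^{-2i\theta})\big),$$
with the principal logarithm. For small $r$, the function $g$ is holomorphic for $\sigma\in\mathbb C$ and $0<|\theta|<2r$. By (6.2), $g(s(c,\theta),\theta)$ is bounded on $\mathcal E'\times U$. By (6.1),
$$g(\sigma,\theta)=f(e^{\sigma+i\theta})\qquad(\sigma,\theta\text{ real},\ 0<|\theta|\le r).\tag{6.3}$$

Differentiating (2.2) with respect to $c_j$ gives $|\partial_jy_\Gamma(\zeta)|\le K|(\zeta-e_1)(\zeta-e_2)|^{-1/2}$ for $\Gamma\in\mathcal E'$ and $\zeta$ near $1$. By property 1, it follows that
$$|\partial_js(c,\theta)|\le K'/\operatorname{dist}(\theta,bU)\qquad(c\in\mathcal E',\ \theta\in U).\tag{6.4}$$

Let $s_0(\theta),s_1(\theta)$ be the values of $s$ at $\Gamma_0,\Gamma_1$. These functions extend continuously to $bU$, and by property 2 they are real on the two radii. Put $\sigma_j=\log q(\Gamma_j)$ and $d=\sigma_1-\sigma_0>0$. Decrease $r$ so that $|s_j-\sigma_j|<d/10$ on $U$.

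Fix $x$ in the middle third of $[\sigma_0,\sigma_1]$. For $\lambda\ge1$ put
$$\psi_\lambda(\sigma)=\sqrt{\lambda/\pi}\,e^{-\lambda(\sigma-x)^2},\qquad I_\lambda(\theta)=\int_{s_0(\theta)}^{s_1(\theta)}g(\sigma,\theta)\psi_\lambda(\sigma)\,d\sigma .$$
The function $I_\lambda$ is holomorphic on $U$ and continuous up to $bU\setminus\{0\}$.

We claim that $I_\lambda$ is tempered. A conformal map $\phi:\Delta\to U$ satisfies
$$K^{-1}(1-|\tau|)^2\le\operatorname{dist}(\phi(\tau),bU)\le K(1-|\tau|)^{1/2}.$$
The first inequality is Koebe's, and the second holds because the angles of $U$ are at least $\pi/2$. So temperedness on $U$ and on $\Delta$ correspond. Let
$$\Phi(c,\theta)=\int_0^{s(c,\theta)}g(\sigma,\theta)\psi_\lambda(\sigma)\,d\sigma .$$
This function is holomorphic near $\mathcal E'\times\{\phi(0)\}$. For $c\in\mathcal E'$ its derivatives $\partial_j\Phi=g(s,\theta)\psi_\lambda(s)\,\partial_js$ are holomorphic on $U$, and by (6.4) they are tempered uniformly in $c$. Lemma 4.2, applied to $\Phi(c,\phi(\tau))$, proves the claim.

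Next we bound $I_\lambda$ on $bU\setminus\{0\}$ independently of $\lambda$. On the two radii we integrate over a real interval, so the bound follows from (6.3) and $\int_{\mathbb R}\psi_\lambda=1$. For other $\theta$, integrate along the polygon with vertices $s_0,\sigma_0,\sigma_1,s_1$. On its first and last sides,
$$\operatorname{Re}(\sigma-x)^2\ge(7d/30)^2-(d/10)^2>0,$$
so $\psi_\lambda\to0$ there uniformly. This gives the bound on the arc $|\theta|=r$. It also shows that $I_\lambda(\theta)\to g(x,\theta)$ as $\lambda\to\infty$, for each $\theta\in U$.

By Lemma 4.4 the functions $I_\lambda$ are uniformly bounded on $U$. Hence $g(x,\cdot)$ is bounded on $U$, which contains the lower half of $\Delta(0,r)$.

If $\operatorname{Im}\theta>0$, the point $(z,\zeta)=(e^{x+i\theta},e^{-2i\theta})$ satisfies $|\bar z-\zeta z|=|z|(|\zeta|-1)$. By Proposition 3.1, $g(x,\cdot)$ is bounded near $0$ in the upper half-plane as well. So its singularity at $0$ is removable.

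The Laurent coefficients of $g(\sigma,\cdot)$ at $0$ are entire functions of $\sigma$. Those of negative index vanish for $\sigma=x$ in an interval, so they vanish identically. Thus $g$ extends across $\theta=0$, and $G$ extends across $\zeta=\omega$. ∎

Now assume (iii) of Theorem 1.1, and let $f$ be as in (i). By Proposition 2.1(b) the set $S$ is empty. In particular, $\mathcal E$ has more than one element. By Theorem 6.1, $G$ is holomorphic on $\mathbb C^*\times\widehat{\mathbb C}$, so it does not depend on $\zeta$. Proposition 3.1 gives $f(z)=G(z,\infty)=F(z,0)$, which is entire. This proves that (iii) implies (i).

Clearly (i) implies (ii). The examples of the next section show that (ii) implies (iii), and so complete the proof.

## 7. Examples

Let $\mathcal X=\{\Gamma\in\mathcal N:z_\Gamma(\omega)=q\}$ be an exceptional family. We construct a continuous nonholomorphic function on $\mathbb C$ that extends holomorphically from each circle in $\mathcal S\cup\mathcal X$.

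**Example 7.1.** Let $|\omega|<1$. On a circle $\Gamma$ we have
$$\frac{z-q}{\bar z-\omega z}=\frac{z-q}{z(\zeta_\Gamma(z)-\omega)}.\tag{7.1}$$
If $\Gamma\in\mathcal S$, then $|\zeta_\Gamma|\ge1$ on $\overline{D_\Gamma}$ by (2.1), and $\zeta_\Gamma$ has a pole at $0$. If $\Gamma\in\mathcal X$, then $0\notin\overline{D_\Gamma}$, and the only zero of $\zeta_\Gamma-\omega$ in $\overline{D_\Gamma}$ is a simple zero at $q$. In both cases the right side of (7.1) is holomorphic on $\overline{D_\Gamma}$. So
$$f(z)=\frac{z^2(z-q)}{\bar z-\omega z},\qquad f(0)=0,$$
has the required properties. A similar cancellation occurs in an example of Agranovsky given in [G5, Section 3].

**Example 7.2.** Let $|\omega|=1$. After a rotation, $\omega=1$. Then $\mathcal X=\mathcal A(q,\bar q)$ if $q\notin\mathbb R$, and $\mathcal X=\mathcal B(q)$ if $q\in\mathbb R$.

The entire function $\varphi(t)=(1-e^{-t})/t$ is bounded, and tends to $0$ at infinity, on each half-plane $\operatorname{Re}t\ge-K$. Put $Q(z)=z(z-q)(z-\bar q)$ and define
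$$f(z)=z(z-q)\,\varphi\Big(\frac{Q(z)}{\bar z-z}\Big)\quad(z\notin\mathbb R),\qquad f(z)=0\quad(z\in\mathbb R).$$

The real part of $Q(z)/(\bar z-z)$ is $-\operatorname{Im}Q(z)/(2\operatorname{Im}z)$. It is bounded on bounded sets, since $Q$ has real coefficients. Moreover, $Q(z)/(\bar z-z)\to\infty$ as $z$ approaches a real point other than $0$ or $q$. Hence $f$ is continuous on $\mathbb C$. It vanishes on $\mathbb R$ but not identically, so it is not holomorphic.

Let $\Gamma\in\mathcal S\cup\mathcal X$. On $\Gamma\setminus\mathbb R$, the quotient $Q(z)/(\bar z-z)$ agrees with the rational function
$$t_\Gamma(z)=\frac{(z-q)(z-\bar q)}{\zeta_\Gamma(z)-1}.$$
We locate its poles in $\overline{D_\Gamma}$.

- If $\Gamma\in\mathcal S$, they can lie only at the two real points of $\Gamma$.
- If $\Gamma\in\mathcal A(q,\bar q)$, there are none.
- If $\Gamma\in\mathcal B(q)$, the numerator $(z-q)^2$ cancels the zero of $\zeta_\Gamma-1$ at $q$. The only possible pole is a second real point $x$ of $\Gamma$, and $x^2>p$.

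So each pole $x$ is a real point of $\Gamma$ and a simple zero of $\zeta_\Gamma-1$. By (2.1), $|\zeta_\Gamma|\ge1$ on $\overline{D_\Gamma}$ near $x$. Near $x$ we have
$$t_\Gamma=\frac{|x-q|^2}{\zeta_\Gamma-1}+O(1),$$
and $\operatorname{Re}\frac1{\zeta-1}\ge-\frac12$ when $|\zeta|\ge1$. Thus $\operatorname{Re}t_\Gamma$ is bounded below on $\overline{D_\Gamma}$ near $x$, and $\varphi(t_\Gamma)\to0$ at $x$.

Consequently $z(z-q)\varphi(t_\Gamma(z))$ is continuous on $\overline{D_\Gamma}$, holomorphic on $D_\Gamma$, and equal to $f$ on $\Gamma$.

## 8. Analyticity on circles of Apollonius

When $|q^*|<|q|$, the functions $z$ and (7.1) generate all examples.

**Theorem 8.1.** *Let $|q^*|<|q|$ and $\omega=\overline{q^*}/q$. Let $\mathcal E\subset\mathcal A(q,q^*)$ be a continuum with more than one element. A continuous function $f$ on $\mathbb C^*$ extends holomorphically from each circle in $\mathcal S\cup\mathcal E$ if and only if*
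$$f(z)=H\Big(z,\frac{z-q}{\bar z-\omega z}\Big)$$
*for an entire function $H$ on $\mathbb C^2$.*

**Proof.** Such functions extend, by Example 7.1. Conversely, suppose that $f$ extends. For two distinct circles of $\mathcal E$, the solutions of (2.3) are $q$ and $q^*$, and $q^*$ lies outside both. So $S=\{\omega\}$. By Theorem 6.1,
$$H(z,t)=G\Big(z,\omega+\frac{z-q}{zt}\Big)$$
is holomorphic on $(\mathbb C\setminus\{0,q\})\times\mathbb C$. By (6.1), which now holds with $S'=\{\omega\}$, the stated formula is valid for $z\ne0,q$. It remains to extend $H$ across $z=0$ and $z=q$.

Near $(0,0)$ we have $H(z,t)=F\big(z,t/(\omega zt+z-q)\big)$, which is holomorphic. So the Laurent coefficients of negative index of $H(\cdot,t)$ at $0$ vanish for small $t$, and hence for all $t$.

Parametrize $\mathcal E$ by the ratio $k$, which runs through a compact interval. Let $w_k(z)=z\zeta_\Gamma(z)$ for the corresponding circle $\Gamma$. Then
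$$(z-q)(w_k-\bar q)=k^2(z-q^*)(w_k-\overline{q^*}).$$
This gives $w_k(q)=\omega q$ and $|w_k'(q)|=k^{-2}>|\omega|$. Therefore $s(k,z)=(z-q)/(w_k(z)-\omega z)$ is holomorphic for $k$ near the interval and $z$ near $q$. Its value $s(k,q)=1/(w_k'(q)-\omega)$ is one-to-one in $k$.

By (6.2), $H(z,s(k,z))=f_\Gamma(z)$ for $z\ne q$ near $q$. Apply Lemma 4.3 to $g(\sigma,z)=H(z,\sigma)$, with $k$ as the first coordinate of $c$, with $U$ a small disc about $q$, and with $U_0=U\setminus\{q\}$. Here $Z=\emptyset$, so $H$ extends across $z=q$. ∎

## 9. Analyticity on Cantor families of circles

On real analytic arcs, connectedness can be replaced by positive logarithmic capacity. See [R] for the potential theory used here.

**Theorem 9.1.** *Let $t\mapsto\Gamma_t\in\mathcal N$ be real analytic on $[0,1]$. Suppose that the circles $\Gamma_t$ are not all tangent to one line through the origin, and that no interval of positive length is mapped into an exceptional family. Let $T\subset[0,1]$ be a compact set of positive logarithmic capacity. If a continuous function on $\mathbb C^*$ extends holomorphically from each circle in $\mathcal S$ and from each $\Gamma_t$, $t\in T$, then it is the restriction of an entire function.*

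Such a set $T$ can have Hausdorff dimension zero. An example is the Cantor set whose $n$th stage consists of $2^n$ intervals of length $e^{-n^2}$. The theorem applies, for instance, to concentric circles and to the rotations of one circle about the origin.

**Proof.** Let $T^*$ be the set of points all of whose neighbourhoods meet $T$ in a set of positive capacity. It is nonempty and has no isolated points. The derivative of $t\mapsto\Gamma_t$ vanishes at only finitely many points. Fix $t^*\in T^*$ where it does not vanish.

Let $Z(t^*)$ be the set of $\zeta\in X_{\Gamma_{t^*}}$ at which $\partial_tz_{\Gamma_t}(\zeta)$ vanishes for $t=t^*$. Differentiating $\zeta_{\Gamma_t}(z_{\Gamma_t}(\zeta))=\zeta$ shows that for such $\zeta$ the point $z=z_{\Gamma_{t^*}}(\zeta)$ solves
$$(\bar a'z-p')(z-a)+a'(\bar az-p)=0.$$
This equation is nontrivial, so $Z(t^*)$ has at most two points.

Let $U$ be a relatively compact domain in $X_{\Gamma_{t^*}}\setminus Z(t^*)$ meeting $\{|\zeta|>1\}$. Put $s_t=\log z_{\Gamma_t}$, with branches depending continuously on $t$. There are a closed neighbourhood $V$ of $t^*$ and a $\kappa>0$ such that $|s_t-s_{t'}|\ge\kappa|t-t'|$ on $U$ for $t,t'\in V$. We may also assume that $s_t$ and $h_{\Gamma_t}$, $t\in T\cap V$, are uniformly bounded on $U$.

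Let $\gamma>0$ be the capacity of $T\cap V$, and let $t_0,\dots,t_n$ be Fekete points of this set. Then
$$\prod_{i\ne j}|t_j-t_i|=\max_{t\in T\cap V}\prod_{i\ne j}|t-t_i|\ge\gamma^n .$$
Hence the Lagrange polynomials
$$\Pi_n(\sigma,\zeta)=\sum_{j=0}^nh_{\Gamma_{t_j}}(\zeta)\prod_{i\ne j}\frac{\sigma-s_{t_i}(\zeta)}{s_{t_j}(\zeta)-s_{t_i}(\zeta)}$$
are holomorphic on $\mathbb C\times U$. For each $R$ they are bounded by $A^{n+1}$ when $|\sigma|\le R$, with $A$ independent of $n$.

For $|\zeta|>1$ they interpolate the entire function $\sigma\mapsto G(e^\sigma,\zeta)$. By Hermite's remainder formula, $|\Pi_n-G(e^\sigma,\zeta)|^{1/n}\to0$ locally uniformly there. By the two constants theorem, $|\Pi_{n+1}-\Pi_n|^{1/n}\to0$ locally uniformly on $\mathbb C\times U$. So $\Pi_n$ converges to an extension of $G(e^\sigma,\zeta)$, which has period $2\pi i$ in $\sigma$.

Letting $U$ increase, we extend $G$ to $\mathbb C^*\times(\widehat{\mathbb C}\setminus S(t^*))$, where $S(t^*)$ consists of $Z(t^*)$ and the endpoints of $J_{\Gamma_{t^*}}$. These sets are finite, so the extensions for different $t^*$ are compatible.

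Suppose that some $\omega\in\overline\Delta$ lies in every $S(t^*)$. By analyticity and the first hypothesis, $\omega$ is an endpoint of $J_{\Gamma_t}$ for only finitely many $t$. Away from these values $z_{\Gamma_t}(\omega)$ is real analytic in $t$, and its derivative vanishes at all but finitely many points of $T^*$. Since $T^*$ has no isolated points, $z_{\Gamma_t}(\omega)$ is constant on an interval. By Proposition 2.1(b) this contradicts the second hypothesis.

Thus $G$ extends to $\mathbb C^*\times\widehat{\mathbb C}$, and the function is entire as at the end of Section 6. ∎
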